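\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}\newcommand{\gen}{\mathsf g}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\large The periodic Cauchy problem of anomalous waves for the focusing
Davey--Stewartson 2 equation: finite-gap approximation for all times}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grinevich and Santini derived a leading order theta-functional formula for
doubly periodic perturbations, of size $\eps$, of the unstable background of
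the focusing Davey--Stewartson 2 (DS2) equation. For generic periods we prove
that a formula of the same genus, with slightly corrected parameters, describes
every small perturbation with an error $O(\eps)$ which is uniform in time, away
from the zeros of the theta function. The uncorrected formula has error
$O(\eps+\eps|t|/|\log\eps|)$, and this is sharp. We also prove that generic
small perturbations never blow up. Under an explicit condition on the periods,
the perturbations that do blow up are nevertheless dense, and the generic
solution is unbounded.
\end{abstract}

\section{Introduction}

Anomalous (rogue) waves (AWs) are coherent structures that grow out of a
uniform wave train through modulation instability. In a periodic setting only
finitely many modes are unstable, and the AWs appear again and again. For the
focusing Nonlinear Schr\"odinger (NLS) equation, Grinevich and Santini
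described this recurrence by the finite-gap method \cite{GS1,GS2}. In
\cite{GS} they treated the focusing DS2 equation; see also \cite{Gr}. Their
main theorem expresses the leading order solution through a theta function of
genus $2N$, where $N$ is the number of unstable modes. It assumes generic
periods and generic Fourier coefficients of the perturbation. The stable modes
are discarded in its derivation, and neither an error estimate nor a time of
validity is given.

The question of blow-up was left open in \cite{GS}. Coppini, Grinevich and
Santini \cite{CGS} then constructed the $N$-breather solutions, found the
parameters for which a 2-breather is singular, and concluded from matched
asymptotic expansions that blow-up is not generic when $N\le2$. On the plane,
solutions with possible singularities were constructed for a dense set of data
in \cite{LV}. We know of no earlier proof that the formula of \cite{GS}
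approximates the true solution through a sequence of AWs.

In this paper we keep all the stable modes and solve the Cauchy problem
exactly. For generic periods and any $N$ we obtain the following results,
stated precisely in Section~\ref{s:sum}.
\begin{enumerate}
\item A theta quotient of genus $2N$ approximates the solution during its whole
life span, with an error that does not grow in time. No condition on the
Fourier coefficients is needed.
\item The formula of \cite{GS} is valid for $|t|\ll|\log\eps|/\eps$, that is,
for $o(1/\eps)$ recurrences, and in general not longer.
\item The solution is global for a dense $G_\delta$ set of data. For some
periods it is global for all small data, and for others blow-up is dense.
\end{enumerate}
We do not treat non-generic periods, which are excluded in \cite{GS} as well.

The picture of a spectral curve with one thin handle for each resonance is due
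to Krichever \cite{Kr}; see also \cite{FKT}. We build such curves by Schottky
uniformization, following Bobenko \cite[Ch.~5]{BBEIM}. Liu, You and Yuan
\cite{LYY} recently adjusted the fixed points of a Schottky group by the
implicit function theorem to obtain Kadomtsev--Petviashvili solutions of fixed
finite genus with prescribed wave vectors. Lemma~\ref{l:close} does this for
infinitely many handles. Our solution is a value of the Szeg\H o kernel
\cite{Fay}. We compute it with a transfer operator \cite{Ru}, in the spirit of
the sewing formulas of \cite{TZ}. The quaternionic symmetry used in the study
of singularities is familiar from surface theory \cite{PP}.

\section{Preliminaries}

Put $\Box=\partial_x^2-\partial_y^2$. We study the Cauchy problem
\begin{equation}\label{DS}
iu_t+\Box u+2qu=0,\quad \Delta q=\Box|u|^2,\quad \iint q\,dx\,dy=0,\quad
u|_{t=0}=1+v,
\end{equation}
with periods $L_x,L_y$. The wave vectors $k=k_x+ik_y$ form a lattice
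$\Lambda\subset\CC$, and $e_k=\exp i(k_xx+k_yy)$. Fix $s\ge2$ and let $W^s$ be
the Banach algebra with norm $\|v\|_s=\sum(1+|k|)^s|\hat v(k)|$. The map
$|u|^2\mapsto q$ is bounded on $W^s$. Hence Picard iteration gives a unique
maximal solution, continuous in time with values in $W^s$, which depends
continuously on $v$. Constants $C$ depend only on the periods and on $s$,
unless stated otherwise.

As in \cite{GS}, the periods are assumed \textbf{generic}: no $k\in\Lambda$ has
$|k|=2$, and no three points of the unit circle are congruent modulo $\Lambda$.
(For fixed periods, this excludes a discrete set of background amplitudes.)
For $k\in\Lambda\setminus0$ the resonance equations
\[
a-a'=k,\qquad 1/a-1/a'=\bar k
\]
have two solutions, $a=\frac k2\big(1\pm\sqrt{1-4/|k|^2}\big)$, and
$aa'=-k/\bar k$. We call the resonant points $a$ \textbf{letters}. By
genericity each letter has exactly one partner $a'$. We write $k_a=a-a'$ and
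$m_a=1+|k_a|$.

Let $\tau^*=-1/\bar\tau$. It permutes the letters, and $k_{a^*}=k_{a'}=-k_a$.
If $|k_a|>2$, the letter is \textbf{stable}, and $a^*=a'$. If $|k_a|<2$, it is
\textbf{unstable}; then $|a|=1$, $a^*=-a$, and $\pm a,\pm a'$ are distinct.
There are $4N$ unstable letters, where $N$ is the number of pairs
$\pm k\ne0$ with $|k|<2$.

With $k=k_a$ and $b\ne a,a'$, the leading order parameters are
\begin{equation}\label{lead}
\begin{gathered}
\xi^0_a=\frac{a\,\hat v(k)+a'\,\overline{\hat v(-k)}}{|k|^2(a+a')},\qquad
\sigma^0_a=-i\,\frac{a+a'}{k}\Re k^2,\qquad \lambda^0_a=\frac a{a'},\\
R^0_{ab}=\frac{(a-b)(a'-b')}{(a-b')(a'-b)},\qquad R^0_{aa}=1.
\end{gathered}
\end{equation}
These are the quantities of \cite{GS}, with $a=-\tau_{2j-1}$ and
$a'=-\tau_{2j}$. In particular $\xi^0_a\xi^0_{a'}$ is the number $e^{b_{jj}}$
of that paper, and its hypothesis $\alpha_j\beta_j\ne0$ says that
$\xi_a^0\neq0$ for all unstable $a$.

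\section{The perturbed spectral curve}

\subsection{Schottky generators}

A vector $X\in\CC^2\setminus0$ lies over the point $\tau=X_1/X_2$. Put
$[X,Y]=X_1Y_2-X_2Y_1$. The chordal distance $d$ between two points is
$|[X,Y]|$, where $X,Y$ are unit vectors over them.

Let $r$ be a complex number close to 1; it will be the amplitude of the
background. Let $a(r)$ be the continuation of $a$ that solves the resonance
equations with right-hand sides $k_a/r$, $\bar k_a/r$. As $k_a\to\infty$,
either $a(r)-k_a/r$ or $1/a(r)-\bar k_a/r$ is $O(1/m_a)$. Together with
genericity, this gives $d(a(r),b(r))\ge m_a^{-2}/C$ for $b\ne a$. So for a
small fixed $\delta$ the discs $D_a$ with centres $a(r)$ and chordal radii
$\delta m_a^{-2}$ satisfy
\begin{equation}\label{sep}
d(D_a,D_b)\ge\frac{\delta}{m_am_b}\ \ (b\neq a),\quad
d(D_a,\{0,\infty\})\ge\frac\delta{m_a},\quad d(D_a,D_{a'})\ge\delta .
\end{equation}
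We write $\frac12D_a$, $\frac14D_a$ for the concentric discs of smaller radius.

Take points $p_a\in\frac14D_a$ and numbers $\mu_a=\mu_{a'}$ with
$\|\mu\|:=\sum m_a^8|\mu_a|<\eta$, where $\eta$ is a small constant. Let $M_a$
be the matrix with eigenvalue $1$ over $p_a$ and eigenvalue $\mu_a$ over
$p_{a'}$. Then $M_aM_{a'}=\mu_aI$. A \textbf{word} is a sequence
$w=a_1\dots a_n$ with $a_{i+1}\neq a_i'$. We put $M_w=M_{a_1}\cdots M_{a_n}$
and $\mu_w=\prod\mu_{a_i}=\det M_w$, and denote the entries of $M_w$ by
$M_w^{ij}$.

\begin{lemma}\label{l:est}
Let $w=a_1\dots a_n$, $n\ge1$, and let $X$ be a unit vector over
$\tau\notin\frac12D_{a_n'}$. Then $M_w\tau\in\frac12D_{a_1}$, and both
coordinates of $M_wX$ have modulus at least
$C^{-n}m_{a_n}d(\tau,p_{a_n'})\prod m_{a_i}^{-2}$. In particular
\begin{equation}\label{entries}
|M_w^{ij}|\ge C^{-n}\prod m_{a_l}^{-2}.
\end{equation}
If $(\tau,\tau')$ is $(0,\infty)$, or $(p_b,p_{b'})$ with $b\ne a_n,a_n'$, then
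\begin{equation}\label{diff}
|(M_w\tau)^{\pm1}-(M_w\tau')^{\pm1}|\le C^n\prod m_{a_i}^4|\mu_{a_i}|.
\end{equation}
\end{lemma}
\begin{proof}
With unit vectors $\hat p_a$ over $p_a$,
\[
M_aX=\frac{[X,\hat p_{a'}]\,\hat p_a-\mu_a[X,\hat p_a]\,\hat p_{a'}}
{[\hat p_a,\hat p_{a'}]} .
\]
If $\tau\notin\frac12D_{a'}$, then $d(\tau,p_{a'})\ge\delta m_a^{-2}/4$. Hence
$d(M_a\tau,p_a)\le Cm_a^2|\mu_a|$ and $|M_aX|\ge d(\tau,p_{a'})/C$. Iterate
this using (\ref{sep}), and note that each coordinate of a vector over
$D_{a_1}$ is at least $\delta/m_{a_1}$ times its length. This proves the first
claim and (\ref{entries}). Next,
\[
M_w\tau-M_w\tau'=\frac{\mu_w[X,X']}{(M_wX)_2(M_wX')_2},
\]
and similarly for the reciprocals. Both $\tau$ and $\tau'$ are at distance at
least $m_{a_n}^{-2}/C$ from $p_{a_n'}$, and one of them is at distance at least
$\delta/2$. This gives (\ref{diff}).
\end{proof}

\subsection{Periods and the periodicity conditions}

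Let $\mathcal W_a$ be the set of words, including the empty one, that do not
end in $a$ or $a'$. For $n=\pm1,\pm2$ define
\begin{gather*}
P_n(a)=\sum_{w\in\mathcal W_a}\big[(M_wp_a)^n-(M_wp_{a'})^n\big],\qquad
\Pi_a(\tau)=\prod_{w\in\mathcal W_a}\frac{\tau-M_wp_a}{\tau-M_wp_{a'}},\\
\lambda_a=\Pi_a(0),\qquad
R_{ab}=\prod_w\frac{(p_b-M_wp_a)(p_{b'}-M_wp_{a'})}
{(p_b-M_wp_{a'})(p_{b'}-M_wp_a)},\\
C_n=\sum_{w\ne\emptyset}\big[(M_w0)^n-(M_w\infty)^n\big],\qquad
\gamma=-\sum_{w\ne\emptyset}\frac{\mu_w}{(M_w^{21})^2}.
\end{gather*}
In $R_{ab}$ the word $w\in\mathcal W_a$ does not begin with $b$ or $b'$, and
the empty word is omitted if $b=a$ or $b=a'$. We have $R_{ab}=R_{ba}=1/R_{ab'}$
and $\lambda_{a'}=1/\lambda_a$.

By Lemma~\ref{l:est}, a nonempty word contributes at most
$\prod Cm_{a_i}^6|\mu_{a_i}|$ to each of these sums, and to the logarithms of
$\lambda_a$ and $R_{ab}$. So all of them are holomorphic in $(p,\mu)$, and the
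nonempty words contribute $O(\|\mu\|)$ in total, uniformly in $a$ and $b$.

\begin{lemma}\label{l:close}
For $r$ near $1$ and $\|\mu\|<\eta$ the equations
\begin{equation}\label{close}
rP_1(a)=k_a,\qquad rP_{-1}(a)=\bar k_a\qquad\text{for all }a
\end{equation}
have a unique solution $p$ near $(a(r))$. It is holomorphic in $(r,\mu)$, and
$d(p_a,a(r))\le Cm_a^{-2}\|\mu\|$.
\end{lemma}
\begin{proof}
Use the unknowns $\pi_a=p_a-a(r)$ if $|a|\ge1$ and $\pi_a=1/p_a-1/a(r)$ if
$|a|<1$. A fixed ball of $\ell^\infty$ corresponds to points
$p_a\in\frac14D_a$. At $\mu=0$ the system splits into pairs of equations for
$(\pi_a,\pi_{a'})$, solved by $\pi=0$, and the left sides minus the right sides
are uniformly bounded on this ball. Each $2\times2$ Jacobian is invertible
because $a^2\ne a'^2$. It tends to a diagonal matrix with entries $\pm r$ as
$k_a\to\infty$, up to the order of the unknowns. The remaining terms are
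holomorphic and $O(\|\mu\|)$ in $\ell^\infty$. Apply the implicit function
theorem.
\end{proof}

From now on $p$ is this solution. Suppose that $r$ is real and
$\mu_{a^*}=\bar\mu_a$. The antilinear map $\mathsf jX=(-\bar X_2,\bar X_1)$
lies over $\tau\mapsto\tau^*$, and $\mathsf j^2=-1$. By uniqueness
$p_{a^*}=p_a^*$. Therefore $\mathsf jM_a\mathsf j^{-1}=M_{a^*}$, and
\[
P_n(a^*)=(-1)^n\overline{P_{-n}(a)},\qquad \lambda_{a^*}=1/\bar\lambda_a,
\qquad R_{a^*b^*}=\overline{R_{ab}}.
\]
In this case we define the frequencies
\begin{equation}\label{freq}
\begin{aligned}
\sigma_a&=-\tfrac{i}2r^2\big(P_2(a)-P_{-2}(a)\big)+2ir\Re(C_1k_a),\\
\omega&=r^2\Re(C_1^2-C_2-2\gamma).
\end{aligned}
\end{equation}
They satisfy $\sigma_{a'}=-\sigma_a$, $\sigma_{a^*}=\bar\sigma_a$ and
$|\sigma_a|\le Cm_a^2$. In particular $\sigma_a$ is imaginary for stable $a$.
At $r=1$, $\mu=0$ the quantities $\sigma,\lambda,R$ reduce to (\ref{lead}).

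\section{Infinite-gap DS2 solutions}

\subsection{Step 1. Fredholm determinants}

For a sequence $\xi=(\xi_a)$ put
\[
\mu_a=\xi_a\xi_{a'},\qquad \|\xi\|=\sum m_a^{s+2}|\xi_a|,\qquad
\cX=\{\xi:\ \|\xi\|<\infty,\ \|\mu\|<\eta\}.
\]
Note that $\|\mu\|\le\|\xi\|^2$, and that points of $\cX$ need not be small. We
call $\xi$ \textbf{real} if $\xi_{a^*}=\bar\xi_a$. We call it \textbf{finite}
if its support is finite and invariant under $a\mapsto a'$. Finite points are
dense, also among the real points. Except in Lemma~\ref{l:chart}, $r$ is real.

Let $\mathcal H$ be the Banach space of families $f=(f_a)$, where $f_a(X)$ is
holomorphic and homogeneous of degree $-1$ over $D_a$, with the norm
$\sup_a m_a^{-1}\sup_{|X|=1}|f_a(X)|$. We write $f_a(\tau)$ for $f_a(\tau,1)$.
Define
\[
(T_bf)_a=\begin{cases}f_b\circ M_b,&a\ne b',\\0,&a=b',\end{cases}\qquad
T=\sum_b\xi_bT_b,\qquad \ell f=\sum_b\xi_bf_b\big(M_b\tbinom01\big),
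\]
and let $f^0_a=1/X_2$. The map $M_b$ sends $D_a$ into $\frac12D_b$, and
$|M_bX|\ge|X|/(Cm_am_b)$ over $D_a$. Expanding $f_b$ in a Taylor series at the
centre of $D_b$, we write $T_b$ as a sum of rank one operators of norms at most
$Cm_b^2(2/3)^i$, $i\ge0$. Thus $T$ has nuclear norm
$\|T\|_1\le C\sum m_b^2|\xi_b|$, and $\|\ell\|$ obeys the same bound.

We use the following facts about such sums \cite{Gro}. The Fredholm series
$\det(I-T)$ has $n$-th term bounded by $n^{n/2}\|T\|_1^n/n!$. It vanishes
exactly when $I-T$ is not invertible, and it equals
$\exp(-\sum\operatorname{tr}T^n/n)$ for small $T$. Put
\[
\cF=\det(I-T),\qquad \cG=\det(I-T+f^0\otimes\ell),\qquad \cZ=\{\cF=0\}.
\]
The functions $\cF,\cG$ are holomorphic on $\cX$, and off $\cZ$
\[
U:=\cG/\cF=1+\ell(I-T)^{-1}f^0 .
\]
For small $\|\xi\|$ the Neumann series gives
\begin{equation}\label{series}
U=\sum_w\frac{\xi_w}{M_w^{22}},\qquad \xi_w=\prod\xi_{a_i}.
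\end{equation}
The substitution $\xi_a\to\xi_ae_{k_a}$ does not change $\mu$. By the bound on
the Fredholm series it turns $\cF$ and $\cG$ into elements of $W^s$. These are
Lipschitz functions of the terms of $T$ and $\ell$, on bounded sets, in the
norm that gives the letter $b$ the additional weight $m_b^s$.

For real $\xi$ the antilinear operator $(Jf)_a(X)=\overline{f_{a^*}(\mathsf
jX)}$ commutes with $T$, and $J^2=-1$. Hence
\begin{equation}\label{even}
\dim\ker(I-T)\ge2\quad\text{at the real points of }\cZ.
\end{equation}

\subsection{Step 2. The DS2 equation}

The \textbf{orbit} of a real point $\xi\in\cX$ is
\begin{equation}\label{orbit}
\xi_a(x,y,t)=\xi_a\,e_{k_a}e^{\sigma_at}.
\end{equation}
It consists of real points of $\cX$ with the same $\mu$.

\begin{lemma}\label{l:pde}
Evaluate $\cF$ and $U$ on the orbit, and put $u=re^{i(\varphi+\omega t)}U$ with
$\varphi\in\RR$. Wherever $\cF\ne0$,
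\[
\Delta\log\cF=|u|^2-\mathrm{const},\qquad iu_t+\Box u+2u\,\Box\log\cF=0 .
\]
Hence $u$ solves the DS2 equation in (\ref{DS}) on every time interval on which
the orbit avoids $\cZ$.
\end{lemma}
\begin{proof}
It suffices to check the equations at $x=y=t=0$. The derivatives fall only on
the coefficients $\xi_b$ and produce factors $O(m_b^2)$. After multiplication
by powers of $\cF$, the equations are identities between real-analytic
functions on the star-shaped set of real points of $\cX$. So we may assume that
$\xi$ is small and finite. All series below then converge absolutely.

For $a$ in the support put $g_a=M_a/\sqrt{\mu_a}$ and
$\chi(g_a)=\xi_a/\sqrt{\mu_a}$, with the same root for $a$ and $a'$. The $g_a$
generate a Schottky group in $SL_2(\CC)$, and $\chi$ is a character of it. Sums
over $g,h$ run over this group. We have $U=\sum\chi(g)/g^{22}$ and
$\bar U=\sum\chi(g)/g^{11}$. If $p_g^\pm$ are the attracting and repelling
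fixed points of $g\neq1$, telescoping along the cosets of $\langle g\rangle$
gives
\[
P_n(g):=\sum_h\big[(hg\tau)^n-(h\tau)^n\big]
=\sum_{h\bmod\langle g\rangle}\big[(hp_g^+)^n-(hp_g^-)^n\big].
\]
This is independent of $\tau$ and additive in $g$, and $P_n(g_a)=P_n(a)$. Let
$\partial_n$ be the derivation that multiplies $\chi(g)$ by $P_n(g)$.

\emph{The linear problem.} For $n=1,2$, $X=(\tau,1)$ and $Y=(\zeta,1)$ put
\begin{gather*}
\Omega_n(\tau)=\tau^n+\sum_{h\ne1}\big[(h\tau)^n-(h\infty)^n\big],\qquad
\nabla_n=\partial_n+\Omega_n(\tau),\\
\psi_i(\tau)=\sum_g\frac{\chi(g)(g\tau)^i}{(gX)_2},\qquad
\mathcal S=\sum_g\frac{\chi(g)}{[Y,gX]}
=\sum_{i\ge0}\frac{\psi_i(\tau)}{\zeta^{i+1}},
\end{gather*}
the last expansion being for large $\zeta$. Define $\psi_i^\dagger$ like
$\psi_i$, with $\chi^{-1}$ in place of $\chi$. Since
\[
P_n(g)+\Omega_n(\tau)-\Omega_n(\zeta)=\sum_h\big[(hg\tau)^n-(h\zeta)^n\big],
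\quad hg\tau-h\zeta=\frac{-[Y,gX]}{(hgX)_2(hY)_2},
\]
and $\chi(g)=\chi(hg)\chi(h)^{-1}$, the double sums factorize:
\begin{align*}
(\nabla_1-\Omega_1(\zeta))\mathcal S&=-\psi_0(\tau)\psi^\dagger_0(\zeta),\\
(\nabla_2-\Omega_2(\zeta))\mathcal S&=-\psi_1(\tau)\psi_0^\dagger(\zeta)
-\psi_0(\tau)\psi_1^\dagger(\zeta).
\end{align*}
(These are degenerate Fay identities.) At infinity
$\Omega_1=\zeta+\gamma/\zeta+\dots$ and $\Omega_2=\zeta^2+O(1/\zeta)$. Write
\[
\psi_0^\dagger=1+\rho/\zeta+\rho'/\zeta^2+\dots,\qquad
\psi_1^\dagger=\zeta+\rho''/\zeta+\dots
\]
The substitution $g\to g^{-1}$ shows that $\rho=-\sum_{g\ne1}\chi(g)/g^{21}$
and
\[
\psi_0=1-\rho/\tau-\rho''/\tau^2+\dots,\qquad \psi_1=\tau-\rho'/\tau+\dots
\]
Comparing powers of $\zeta$ we find
\begin{gather*}
\nabla_1\psi_0=\psi_1-\rho\psi_0,\qquad
\nabla_1\psi_1=\psi_2+(\gamma-\rho')\psi_0,\\
\nabla_2\psi_0=\psi_2-\rho\psi_1-\rho''\psi_0 .
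\end{gather*}
The coefficient of $1/\tau$ in the first relation gives
$\partial_1\rho=\gamma+\rho'-\rho''-\rho^2$. Therefore
\begin{equation}\label{heat}
\nabla_2\psi_0=\nabla_1^2\psi_0+2(\partial_1\rho-\gamma)\psi_0 .
\end{equation}

\emph{The determinant.} Let $\nu_g$ be the eigenvalue of $g$ with $|\nu_g|>1$.
Only cyclically reduced words contribute to $\operatorname{tr}T^n$. The term of
such a word $g$ is a composition operator with eigenvalues
$\chi(g)\nu_g^{-1-2i}$, $i\ge0$, and its trace is their sum \cite{Ru}. Hence
\begin{equation}\label{trace}
\log\cF=-\sum_{[g]\ne1}\frac{\chi(g)}{n_g(\nu_g-\nu_g^{-1})},
\end{equation}
where $[g]$ runs over conjugacy classes and $g$ is the $n_g$-th power of a
primitive element. We have $p_g^+-p_g^-=(\nu_g-\nu_g^{-1})/g^{21}$, and
$hgh^{-1}$ covers $[g]$ exactly $n_g$ times as $h$ runs modulo
$\langle g\rangle$. So $\partial_1\log\cF=\rho$. Taking $\tau=\infty$ in the
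definition of $P_{-1}$ gives $P_{-1}(g)=\sum_hg^{21}/((hg)^{11}h^{11})$, whence
\begin{equation}\label{mixed}
\partial_{-1}\partial_1\log\cF=\partial_{-1}\rho=-|U|^2+\sum_h(h^{11})^{-2}.
\end{equation}

\emph{Conclusion.} At $\tau=0$ equation (\ref{heat}) reads
\[
(\partial_2+C_2)U=(\partial_1+C_1)^2U+2(\partial_1^2\log\cF-\gamma)U .
\]
Now conjugate the group by $\tau\mapsto1/\tau$ and replace $\chi$ by
$\chi^{-1}$. This preserves $U$ and (\ref{trace}). It replaces $\partial_n$,
$C_n$, $\gamma$ by $-\partial_{-n}$, $(-1)^n\bar C_n$, $\bar\gamma$. Thus
\[
(-\partial_{-2}+\bar C_2)U=(\partial_{-1}+\bar C_1)^2U
+2(\partial_{-1}^2\log\cF-\bar\gamma)U .
\]
By (\ref{close}) and (\ref{freq}), on the orbit
\[
r\partial_{\pm1}=-i(\partial_x\pm i\partial_y),\qquad
\partial_t=-\tfrac i2r^2
(\partial_2-\partial_{-2}-2C_1\partial_1-2\bar C_1\partial_{-1}).
\]
So (\ref{mixed}) is the first equation of the lemma. The two equations for $U$
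add up to $iU_t-\omega U+\Box U+2U\Box\log\cF=0$, which is the second. If $\cF$
has no zeros, then $u\in W^s$ by Wiener's lemma, and $q=\Box\log\cF$ has zero
mean and satisfies $\Delta q=\Box|u|^2$.
\end{proof}

\section{Direct spectral transform}

Every small perturbation is the Cauchy datum of one of these solutions.

\begin{lemma}\label{l:chart}
The map $(r,\varphi,\xi)\mapsto re^{i\varphi}U\big((\xi_ae_{k_a})\big)$ is a
real-analytic diffeomorphism from a neighbourhood of $(1,0,0)$ in the space of
real parameters onto a neighbourhood of $1$ in $W^s$. The parameters of $1+v$
satisfy
\[
re^{i\varphi}=1+\hat v(0)+O(\|v\|_s^2),\qquad \|\xi-\xi^0\|\le C\|v\|_s^2 .
\]
\end{lemma}
\begin{proof}
By (\ref{entries}), the words of length $n$ contribute at most $(C\|\xi\|)^n$
to the $W^s$ norm of (\ref{series}), uniformly for complex $r$ near $1$. So the
map is holomorphic in the complexified parameters. At $r=1$, $\mu=0$ we have
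$M_a^{22}=-a'/k_a$. The two letters with wave vector $k$ are $a$ and $b=-a'$.
On real parameters the differential is therefore $\hat v(0)=dr+i\,d\varphi$ and
\[
\hat v(k)=k\Big(\frac{\xi_b}a-\frac{\xi_a}{a'}\Big),\qquad
\overline{\hat v(-k)}=k\Big(\frac{\xi_a}a-\frac{\xi_b}{a'}\Big).
\]
Its inverse is $\xi=\xi^0$ from (\ref{lead}), which is real and satisfies
$\|\xi^0\|\le C\|v\|_s$. Apply the inverse function theorem.
\end{proof}

\section{Theta-functional formulas}

\subsection{Quasi-periodicity}

Along an orbit the unstable coordinates grow exponentially. We bring them back
to a bounded set by translations along the period lattice. For an unstable
letter $a$ with $\xi_a\ne0$ define the \textbf{shift} $S_a\xi\in\cX$ by
\[
(S_a\xi)_a=\mu_aR_{aa}\xi_a,\qquad (S_a\xi)_{a'}=\frac1{R_{aa}\xi_a},\qquad
(S_a\xi)_b=R_{ab}\xi_b\quad(b\ne a,a').
\]
The numbers $R_{ab}$ are bounded uniformly in $b$. The shift preserves $\mu$,
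commutes with (\ref{orbit}), and has the inverse $S_{a'}$.

\begin{lemma}\label{l:shift}
We have $\xi\in\cZ$ if and only if $S_a\xi\in\cZ$. Off $\cZ$,
$U(\xi)=\lambda_aU(S_a\xi)$. For finite $\xi$ with $2\gen$ nonzero coordinates,
$\ker(I-T)$ is the space of sections of a line bundle of degree $\gen-1$ on the
Schottky curve of genus $\gen$, namely the bundle of half-differentials twisted
by $\chi$.
\end{lemma}
\begin{proof}
Let $\xi$ be finite, and let $b$ run over its support. Choose circles
$c_b\subset\frac12D_b$ such that $M_b$ maps the exterior of $c_{b'}$ onto the
interior of $c_b$. Given a solution of $(I-T)f=\nu f^0$ with $\nu\in\CC$, put
\[
\psi=\nu/X_2+\sum_b\xi_bf_b\circ M_b .
\]
Outside the circles, $\psi-\nu/X_2$ is holomorphic. Near $c_b$ we have
$\psi=f_b+\xi_{b'}f_{b'}\circ M_{b'}$. Since $M_{b'}M_b=\mu_bI$, it follows that
\begin{equation}\label{auto}
\xi_b\,\psi(M_bX)=\psi(X).
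\end{equation}
Conversely, let $\psi$ be homogeneous of degree $-1$ and satisfy (\ref{auto}),
with $\psi-\nu/X_2$ holomorphic on and outside the circles. On $c_b$ write
$\psi=f_b+f_b^-$, with $f_b$ holomorphic inside and $f_b^-$ holomorphic
outside. This splitting is unique, because no nonzero function of degree $-1$
is holomorphic over the whole sphere. For the same reason
$\psi=\nu/X_2+\sum f_b^-$. By (\ref{auto}), $f_{b'}^-=\xi_bf_b\circ M_b$. Hence
$(I-T)f=\nu f^0$; this equation also defines $f_b$ on all of $D_b$, and the
components outside the support. So solutions $f$ correspond bijectively to such
$\psi$. For $\nu=0$ this is the last assertion, and for $\nu=1$ we have
$U=\psi(0)$.

The classical product $\Pi_a$ is holomorphic and nonzero on the domain of
discontinuity, and $\Pi_a(\infty)=1$. It is multiplied by $R_{ab}$ under $M_b$,
$b\ne a,a'$, and by $\mu_aR_{aa}$ under $M_a$ \cite[Ch.~5]{BBEIM}. Thus
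$\psi\mapsto\psi/\Pi_a$ maps the solutions for $\xi$ bijectively onto those for
$S_a\xi$. This proves the lemma for finite $\xi$.

The general case follows by continuity, because finite points are dense in
$\cZ$ too. Indeed, let $\xi\in\cZ$ and let $\xi^{(n)}\to\xi$ be finite. The
function $z\mapsto\cF(z\xi)$ equals $1$ at $0$ and vanishes at $1$. By
Hurwitz's theorem, $z_n\xi^{(n)}\in\cZ$ for some $z_n\to1$.
\end{proof}

\subsection{Reduction to genus $2N$}

Let $j,l$ run over $2N$ unstable letters, one from each pair $\{a,a'\}$. For
$n\in\ZZ^{2N}$ put
\[
\theta_n=\prod_j(-\xi_j)^{n_j(n_j+1)/2}(-\xi_{j'})^{n_j(n_j-1)/2}
R_{jj}^{n_j^2/2}\prod_{j<l}R_{jl}^{n_jn_l},
\]
with the root of $R_{jj}$ close to $1$, and
\begin{equation}\label{theta}
\theta(\xi)=\sum_n\theta_n,\qquad
\theta_+(\xi)=\theta\big((\lambda_a\xi_a)\big),\qquad
\mm(\xi)=\max_n|\theta_n|\ge1 .
\end{equation}
If all $\mu_j\ne0$, then $\theta$ is the Riemann theta function with
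$e^{b_{jj}}=\mu_jR_{jj}$, $e^{b_{jl}}=R_{jl}$, $e^{z_j}=-\xi_j/\sqrt{\mu_j}$.
The form (\ref{theta}) also makes sense when some $\mu_j$ vanish. Term by term,
$\theta(\xi)=-\xi_aR_{aa}^{1/2}\,\theta(S_a\xi)$.

The \textbf{real shift} $\hat S_a=S_{a^*}S_a$ maps real points to real points.
It therefore preserves the moduli $|\xi_b|=\sqrt{\mu_b}$ of the stable
coordinates. Moreover $|\lambda_a\lambda_{a^*}|=1$. So if $\xi^\flat$ is
obtained from a real $\xi$ by real shifts, there are real $\varkappa\ne0$ and
$\vartheta$, independent of $x,y$ on the orbit, such that
\begin{equation}\label{flat}
\begin{gathered}
\theta(\xi)=\varkappa\theta(\xi^\flat),\qquad
\theta_+(\xi)=\varkappa e^{i\vartheta}\theta_+(\xi^\flat),\\
\mm(\xi)=|\varkappa|\mm(\xi^\flat),\qquad U(\xi)=e^{i\vartheta}U(\xi^\flat).
\end{gathered}
\end{equation}

Let $\eps$ be small. We call a real point \textbf{admissible} if
$|r-1|\le C\eps$, $\|\mu\|\le C\eps^2$, and its stable part has norm at most
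$C\eps$. Orbits and real shifts preserve admissibility. An admissible point is
\textbf{reduced} if $|\xi_a|\le K$ for all unstable $a$, where $K$ is a large
constant. We also need the elementary functions
\[
F^0(\xi)=\sum_A\prod_{a\in A}(-\xi_a)\prod_{\{a,b\}\subset A}R^0_{ab},\qquad
G^0(\xi)=F^0\big((\lambda^0_a\xi_a)\big),
\]
where $A$ runs over the sets of unstable letters containing no pair $a,a'$. Let
$\cX_0$ be the set of real points supported on unstable letters and having
$\mu=0$. On $\cX_0$ the quotient $G^0/F^0$ is an $N$-breather
(cf.\ \cite{CGS}).

\begin{lemma}\label{l:comp}
Finitely many real shifts make any admissible point reduced. For a reduced
point, after the substitution $\xi_a\to\xi_ae_{k_a}$,
\[
\|\cF-F^0\|_s+\|\theta-F^0\|_s+\|\cG-G^0\|_s+\|\theta_+-G^0\|_s\le C\eps,
\]
and $\mm\le C$, $\max_{x,y}|\cF|\ge1/C$.
\end{lemma}
\begin{proof}
The real shift $\hat S_a$ divides $\mm$ by $|\xi_a|^2|R_{aa}R_{aa^*}|$, which
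exceeds $2$ if $|\xi_a|>K$. Since $\mm\ge1$, the process of applying such
shifts stops.

Let $\xi$ be reduced. The terms of $\theta$ and $\theta_+$ with some
$|n_j|\ge2$ contain a factor $\mu_j$, and their sum is $O(\eps^2)$. The other
terms give $F^0+O(\eps)$ and $G^0+O(\eps)$.

Up to $O(\eps)$ in the weighted nuclear norm, we may delete the stable letters
from $T$ and $\ell$, and set $\mu_b=0$ in $M_b$ for unstable $b$. Then
\begin{equation}\label{rank1}
T_bf=(p_b-p_{b'})f_b(p_b)\,\phi_b,
\end{equation}
where $\phi_b=1/(\tau-p_{b'})$ on $D_a$ for $a\neq b'$, and $\phi_b=0$ on
$D_{b'}$. The determinants become finite, and we may replace $p_b$ by $b$ with
another error $O(\eps)$. Principal minors that contain a pair $a,a'$ have the
factor $\mu_a$. The others are those of the matrices
\[
\Big(-\frac{\xi_bk_b}{a-b'}\Big)\quad\text{for }\cF,\qquad
\Big(-\frac{\xi_bk_b}{a-b'}\cdot\frac a{b'}\Big)\quad\text{for }\cG .
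\]
By Cauchy's determinant formula they are the terms of $F^0$ and $G^0$.

Finally, $\min(|\xi_a|,|\xi_{a'}|)\le C\eps$, so $\xi$ is within $C\eps$ of the
compact set $\cX_0\cap\{|\xi_a|\le K\}$. At a point of this set the
trigonometric polynomial $F^0$ is not identically zero. To see this, take a
real linear form that vanishes on no unstable wave vector. The letters $a$ of
the support for which it is positive on $k_a$ form a set $A$, and the frequency
of the nonzero term of $A$ occurs in no other term. Compactness gives the last
bound.
\end{proof}

\section{Singularities of the solutions}

\subsection{The blow-up criterion}

\begin{lemma}\label{l:blow}
Suppose that the orbit of an admissible point avoids $\cZ$ for $t$ between $0$
and $t_*$, and meets $\cZ$ at $t_*$. Then $\|u(t)\|_{L^\infty}\to\infty$ as
$t\to t_*$.
\end{lemma}
\begin{proof}
Apply real shifts that reduce the orbit at time $t_*$. This changes neither
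$|u|$ nor the zeros of $\cF$. By Lemma~\ref{l:comp}, $\cF$ at time $t_*$ has a
zero but is not identically zero. So the oscillation of $\log|\cF|$ on the
torus tends to infinity as $t\to t_*$. By the first equation of
Lemma~\ref{l:pde}, this oscillation is at most $C\|u\|_{L^\infty}^2$.
\end{proof}

\subsection{Zeros of the breather determinant}

To an unstable wave vector $k$ we attach the circle
\[
\mathcal C_k=\big\{\beta\in\CC:\ |\beta-k/\bar k|^2=4-|k|^2\big\}.
\]
Collinear vectors give concentric circles. We say that two circles
\textbf{cross} if they have exactly two common points.

\begin{lemma}\label{l:zeros}
Let $\xi\in\cX_0$ have support $A$.
\begin{enumerate}
\item If the vectors $k_a$, $a\in A$, are collinear, then $F^0(\xi)\ne0$.
\item If $A=\{\pm a,\pm b\}$, the vectors $k_a,k_b$ are not collinear, and
$\mathcal C_{k_a}\cap\mathcal C_{k_b}=\emptyset$, then $F^0(\xi)\neq0$.
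\item If $\mathcal C_{k_a}$ and $\mathcal C_{k_b}$ cross, there is a small
closed ball $B\subset(\CC\setminus0)^2$ with the following property for small
$\eps$. Let $\zeta\in B\mapsto\xi(\zeta)$ be a continuous family of admissible
points with $(\xi_a,\xi_b)=\zeta$, whose unstable coordinates other than those
of $\pm a,\pm b$ are $O(\eps)$. Then this family meets $\cZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{rank1}), $F^0(\xi)=0$ exactly when there is a nonzero function
$\psi=Q(\tau)/\prod_{c\in A}(\tau-c')$, $\deg Q<|A|$, with
\begin{equation}\label{res}
\operatorname{Res}_{c'}\psi=\xi_ck_c\,\psi(c),\qquad c\in A .
\end{equation}
Each condition prescribes the ratio $Q(c'):Q(c)$. The operator $J$ acts by
$J\psi(\tau)=\tau^{-1}\overline{\psi(\tau^*)}$, and it interchanges the
conditions for $c$ and $-c$. Let $\tilde Q$ be the numerator of $J\psi$.

1. The rational map $H=\tilde Q/Q$ satisfies $H(\tau^*)=H(\tau)^*$, so its
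degree is odd by Borsuk's theorem. The product $\pi=cc'$ is the same for all
$c\in A$. The Laurent polynomial
$Q(\tau)\tilde Q(\pi/\tau)-\tilde Q(\tau)Q(\pi/\tau)$ has exponents between
$1-|A|$ and $|A|-1$, and vanishes at the $2|A|$ points $c,c'$. So it is zero,
and $H(\pi/\tau)=H(\tau)$. Then the degree of $H$ is even, a contradiction.

2. The polynomials of degree at most $3$ form a space $\HH^2$, and the
$J$-invariant planes in it form the sphere $\HH P^1=S^4$. The two conditions
(\ref{res}) for $\pm a$ are independent and define a point
$L_a(\xi_a)\in\HH P^1$. So $F^0=0$ means $L_a(\xi_a)=L_b(\xi_b)$. A plane has
the form $L_a(\xi_a)$, with $\xi_a\in\CC\cup\infty$, exactly when
$Q(a)\tilde Q(a')=Q(a')\tilde Q(a)$. The plane spanned by $\tau,\tau^2$ does
not satisfy this. Every other plane is spanned by a unique pair
\[
Q=\tau^3+\alpha\tau^2-\beta\tau,\qquad
\tilde Q\propto1-\bar\alpha\tau-\bar\beta\tau^2 .
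\]
After division by $aa'(a-a')$ the equation becomes
\[
|a+a'|^2-|\beta+aa'|^2-|\alpha|^2
+2i\mathop{\mathrm{Im}}\big(\alpha\,\overline{(a+a')}\big)=0 .
\]
Thus the image of $L_a$ is the 2-sphere
\[
|\beta-k_a/\bar k_a|^2+|\alpha|^2=4-|k_a|^2,\qquad \alpha\in i\RR k_a .
\]
For non-collinear $k_a,k_b$ the two spheres can meet only at $\alpha=0$,
$\beta\in\mathcal C_{k_a}\cap\mathcal C_{k_b}$.

3. If the circles cross, these equations show that the spheres meet
transversally. The circle $\mathcal C_{k_a}$ meets the unit circle only at
$a^2$ and $a'^2$, and similarly for $b$. So $|\beta|\ne1$ at a common point,
and $Q$ has no zeros on the unit circle. The corresponding values
$\zeta^0=(\xi_a,\xi_b)$ are therefore finite and nonzero, and $L_a,L_b$ are
local homeomorphisms onto the spheres there. In the coordinates
$(\alpha,\beta)$, the map $L_a(\zeta_1)-L_b(\zeta_2)$ has degree $\pm1$ on a
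small ball $B$ around $\zeta^0$.

For the given family write $T=T^0+E$, where $T^0$ is the sum of the four
operators $\xi_cT_c$, $c=\pm a,\pm b$, in the form (\ref{rank1}). Then
$\|E\|=O(\eps)$, and both operators commute with $J$. The kernel of $I-T$
consists of the vectors $f=(I-E)^{-1}\sum y_c\phi_c$ with
$y_c=\xi_c(p_c-p_{c'})f_c(p_c)$. These four equations for $y$ are within
$O(\eps)$ of (\ref{res}). After rescaling the $y_c$ by factors $1+O(\eps)$,
they have the same symmetry $J$. The equations for $\pm a$ and for $\pm b$ thus
define two continuous maps $B\to\HH P^1$, within $O(\eps)$ of $L_a$ and $L_b$.
By the invariance of the degree they agree at some $\zeta$, and there $I-T$ has
a kernel.
\end{proof}

\subsection{Orbits that avoid the singular set, and orbits that meet it}

\begin{lemma}\label{l:miss}
For fixed $r$, the real points whose orbit avoids $\cZ$ for all
$(x,y,t)\in\RR^3$ are dense among the real points of $\cX$.
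\end{lemma}
\begin{proof}
Approximate a given point by a real finite one, of genus $\gen\ge4$, whose
support contains letters $a_1$, $a_2=-a_1$, $a_3$ with $k_{a_1},k_{a_3}$ not
collinear. Complete them to representatives $a_1,\dots,a_\gen$ of the pairs in
the support.

We first make the curve non-hyperelliptic. The forms $\varpi_i=d\log\Pi_{a_i}$
are its holomorphic differentials. At $\mu=0$ they are multiples of
$d\tau/q_i$, where $q_i=(\tau-p_{a_i})(\tau-p_{a_i'})$. Consider the $2\gen$
products $\varpi_i^2$, $\varpi_1\varpi_i$ ($i>1$) and $\varpi_2\varpi_3$. At
$\mu=0$, comparison of poles reduces any linear relation between them to a
relation between $q_1,q_2,q_3$. There is none: $q_1,q_2$ have the same constant
term and opposite nonzero linear terms, while $q_3$ has a different constant
term. By analyticity in $\mu$, the products are independent for a dense set of
$\mu$ with $\mu_{a^*}=\bar\mu_a$. On a hyperelliptic curve such products span
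only $2\gen-1$ dimensions. So we may assume that the curve is not
hyperelliptic.

Now fix $\mu$. The points with this $\mu$ and this support form a copy of
$(\CC\setminus0)^\gen$, which covers the variety of line bundles of degree
$\gen-1$. The real points form a totally real analytic submanifold $Y$ of
dimension $\gen$. By (\ref{even}) and Lemma~\ref{l:shift}, the bundles of
$Y\cap\cZ$ have at least two independent sections. By Martens' theorem
\cite[Ch.~IV, Thm.~5.1]{ACGH}, on a non-hyperelliptic curve such bundles form a
variety of complex dimension at most $\gen-4$. Hence $Y\cap\cZ$ is a
real-analytic set of dimension at most $\gen-4$. Formula (\ref{orbit}) is an
analytic action of $\RR^3$ on $Y$. So the orbits that meet $\cZ$ fill a subset
of $Y$ of measure zero.
\end{proof}

\begin{lemma}\label{l:hit}
Suppose that $\Re k^2\ne0$ for all unstable $k$, and that two of the circles
$\mathcal C_k$ cross. Then the points whose orbit meets $\cZ$ at a positive
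time are dense among the small real points.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_N$, one from each quadruple $\{\pm a,\pm a'\}$, such that
the circles of $a_1$ and $a_2$ cross. We may assume that the given point has
all unstable coordinates nonzero. We vary only the moduli of $\xi_{\pm a_j'}$,
using the parameters $L_j=\log|\mu_{a_j}|$, which are large and negative.

Apply $\prod\hat S_{a_l}^{n_l}$, $n\in\ZZ^N$, to the orbit at time $t$. Then
\begin{equation}\label{moduli}
\begin{gathered}
\log|\xi^\flat_{a_j}|=\log|\xi_{a_j}|+t\Re\sigma_{a_j}+(\mathcal Bn)_j,\\
\mathcal B_{jl}=\delta_{jl}L_j+\log|R_{a_la_j}R_{a_l^*a_j}| .
\end{gathered}
\end{equation}
Put $\nu=-\mathcal B^{-1}\Re\sigma$. Since $\Re\sigma^0_{a_j}\ne0$, we have
$|\nu_j|\asymp1/|L_j|$. The quantities $\sigma$ and $R$ are analytic in $\mu$.
So $\mathcal B\,\partial\nu/\partial L_j$ is $-\nu_j$ times the $j$-th basis
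vector, up to $O(e^{L_j})$. Therefore $L\mapsto\nu$ is a local diffeomorphism.

Take $\zeta$ in the ball $B$ of Lemma~\ref{l:zeros}. We require that
$|\xi^\flat_{a_j}|=|\zeta_j|$ for $j=1,2$, and that
$|\xi^\flat_{a_j}|=e^{L_j/2}$ for $j>2$. By (\ref{moduli}) this is an equation
$\nu(L)=n/t+O(1/t)$, where the remainder is $O(1/t)$ in $C^1$ near the given
point. Let $t$ be large, and let $n$ be an integer vector nearest to the value
of $t\nu$ at the given point. Then there is a solution $L(\zeta)$, continuous
in $\zeta$ and within $O(1/t)$ of the given $L$.

Since $k_{a_1},k_{a_2}$ are not collinear, we can choose $(x,y)$ continuously
in $\zeta$ so that $(\xi^\flat_{a_1},\xi^\flat_{a_2})=\zeta$. The unstable
coordinates other than those of $\pm a_1,\pm a_2$ are $O(\eps)$. By
Lemmas~\ref{l:zeros} and \ref{l:shift}, one of these orbits meets $\cZ$ at time
$t$.
\end{proof}

\section{Summary of the results}\label{s:sum}

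In the three theorems the periods are generic, $s\ge2$, and $\eps_0>0$ is a
small constant depending on the periods and on $s$.

\begin{theorem}\label{t:main}
Let $v$ be any perturbation with $\eps=\|v\|_s<\eps_0$. There are parameters
$\kappa,\omega$ and $\xi_a,\sigma_a,\lambda_a,R_{ab}$ (with $a,b$ unstable),
real-analytic in $v$, such that
\[
\xi_a=\xi_a^0+O(\eps^2),\qquad
(\kappa,\omega,\sigma,\lambda,R)=(1,0,\sigma^0,\lambda^0,R^0)
+O\big(|\hat v(0)|+\eps^2\big),
\]
and the following holds. Evaluate (\ref{theta}) at
$\xi_ae_{k_a}e^{\sigma_at}$. For \textbf{every} $t\in\RR$ there are
$F,G\in W^s$ with
\begin{equation}\label{main}
\|F-\theta\|_s+\|G-\theta_+\|_s\le C\eps\,\mm,\qquad
\|\theta\|_s+\|\theta_+\|_s\le C\mm .
\end{equation}
The maximal interval of existence for (\ref{DS}) is the largest interval around
$0$ on which $F$ has no zeros. On it $u=\kappa e^{i\omega t}G/F$, and
$\|u\|_{L^\infty}\to\infty$ at each finite end point. In particular, at all
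points of this interval and of the torus where $|\theta|\ge2C\eps\mm$,
\[
\Big|u-\kappa e^{i\omega t}\frac{\theta_+}\theta\Big|
\le C'\eps\Big(\frac{\mm}{|\theta|}\Big)^2,
\]
with $C'$ independent of $t$ and $v$.
\end{theorem}
\begin{proof}
Take $(r,\varphi,\xi)$ from Lemma~\ref{l:chart} and put $\kappa=re^{i\varphi}$.
The estimates of the parameters follow from Lemmas~\ref{l:close} and
\ref{l:chart}, since $\|\mu\|\le C\eps^2$. The orbit is admissible. At time $t$
reduce it to $\xi^\flat$, and put $F=\varkappa\cF(\xi^\flat)$,
$G=\varkappa e^{i\vartheta}\cG(\xi^\flat)$. Then (\ref{main}) follows from
(\ref{flat}) and Lemma~\ref{l:comp}. By Lemma~\ref{l:shift}, $F$ vanishes
exactly where the orbit meets $\cZ$, and $G/F=U$ elsewhere. Lemma~\ref{l:pde},
uniqueness and Lemma~\ref{l:blow} give the rest.
\end{proof}

The order $\eps$ is optimal, since the theta quotient omits the stable
harmonics of $v$ already at $t=0$. By Lemma~\ref{l:comp}, one may also replace
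$\theta$ and $\theta_+$ in (\ref{main}) by the elementary functions
$\varkappa F^0(\xi^\flat)$ and $\varkappa e^{i\vartheta}G^0(\xi^\flat)$.

Let $\theta^0,\theta^0_+$ be formed with the uncorrected parameters
(\ref{lead}). Up to a normalizing factor $1+O(\eps)$, the quotient
$\theta_+^0/\theta^0$ is the leading order solution of \cite{GS}.

\begin{theorem}\label{t:lead}
Let $v=\eps v_0$, where $v_0\in W^s$ is fixed, has zero mean, and has
$\xi^0_a\ne0$ for all unstable $a$. Let $\eps$ be small, and put
\[
\mathcal E(t)=\eps\Big(1+\frac{|t|}{|\log\eps|}\Big).
\]
As long as $\mathcal E(t)\le1$, the conclusions of Theorem~\ref{t:main} hold
with the parameters (\ref{lead}), with $\kappa=1$, $\omega=0$, and with
$\mathcal E(t)$ in place of $\eps$. The constants depend on $v_0$.

This is sharp. If $N=1$ and $\sigma_a^0>0$ for some unstable $a$, there are a
trigonometric polynomial $v_0$ and times $t_n\asymp n|\log\eps|$ such that
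\[
\|u(t_n)-\theta^0_+/\theta^0\|_{L^\infty}\ge\mathcal E(t_n)/C
\qquad\text{for }C\le n\le1/(C\eps).
\]
\end{theorem}
\begin{proof}
Here $\xi_a/\xi_a^0=1+O(\eps)$ for unstable $a$, and the other parameters have
errors $O(\eps^2)$. In (\ref{moduli}) we have
$\mathcal B=2\log\eps\cdot I+O(1)$, and a reduced point has
$\log|\xi^\flat_a|=O(|\log\eps|)$. So the shifts that reduce the orbit at time
$t$ satisfy $|n|\le C(1+|t|/|\log\eps|)$. Apply the same shifts, formed with
$R^0$, to the orbit of $\xi^0$, and call the result $\xi^{0\flat}$. Then
\[
\log(\xi^\flat_a/\xi_a^{0\flat})=O\big(\eps+\eps|n|+\eps^2|t|\big)
=O(\mathcal E(t)).
\]
The two values of $\vartheta$ differ by $O(\eps^2|n|)$, and
$\kappa e^{i\omega t}=1+O(\mathcal E(t))$. Identities (\ref{flat}) hold for
$\theta^0,\theta^0_+$ as well, and the theta series are Lipschitz on bounded
sets of reduced points. The first assertion follows from Lemma~\ref{l:comp},
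with $F,G$ normalized by the factor $\varkappa$ of $\theta^0$.

For the second we need the quadratic terms of (\ref{series}). At $r=1$ and
$\mu=0$,
\[
M_{bc}^{22}=-\frac{c'(c-b')}{k_bk_c},\qquad
M_{bc}^{11}=\frac{b(c-b')}{k_bk_c}.
\]
Inserting the Fourier coefficients of $U$ and $\bar U$ in (\ref{lead}) gives
\[
\xi^0_a=\xi_a+\sum_{k_b+k_c=k_a}
\frac{a/M^{22}_{bc}+a'/M^{11}_{bc}}{|k_a|^2(a+a')}\,\xi_b\xi_c+O(\eps^3).
\]
When $|b|,|c|\to\infty$ with $k_b+k_c=k_a$, both $1/M^{22}_{bc}$ and
$1/M^{22}_{cb}$ are asymptotic to $-|k_b|^2$, while $1/M^{11}_{bc}$ and
$1/M^{11}_{cb}$ stay bounded. So the monomial $\xi_b\xi_c$ is present. Hence
$\mu_a/(\xi^0_a\xi^0_{a'})=1+\nu\eps+O(\eps^2)$, where $\nu$ is a rational
function of the coordinates $\xi^0/\eps$ which is not identically zero. Choose
$v_0$ with $\nu\ne0$.

Fix a small $\varrho>0$. Let $t_n$ be the time at which
$|\xi_a^{0\flat}|=\varrho$ after $n$ real shifts $\hat S_a$. Then
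\[
\xi_a^\flat=\xi_a^{0\flat}
\exp\big(n\nu\eps+O(\eps+n\eps^2|\log\eps|)\big).
\]
Up to a common phase and an error $O(\eps+n\eps^2|\log\eps|)$, the functions
$u$ and $\theta^0_+/\theta^0$ are the one-breathers $G^0/F^0$ with these two
values of $\xi_a$. For $|\xi_a|\le2\varrho$ the breather is a bi-Lipschitz
function of $\xi_a$ with values in $L^\infty$, because its differential at $0$
is injective. This gives the lower bound.
\end{proof}

\begin{theorem}\label{t:blow}
Consider the perturbations in the ball $\|v\|_s<\eps_0$.
\begin{enumerate}
\item Those for which the solution exists for all $t\in\RR$ form a dense
$G_\delta$ set.
\item Suppose that the unstable wave vectors are collinear, or that $N=2$ and
the two circles $\mathcal C_k$ are disjoint. Then all solutions are global, and
\[
\sup_{t\in\RR}\big\|u-\kappa e^{i\omega t}\theta_+/\theta\big\|_s
\le C\|v\|_s .
\]
\item Suppose that no unstable wave vector has $k_x^2=k_y^2$, and that two of
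the circles $\mathcal C_k$ cross. Then the perturbations that blow up in finite
time are dense. For a dense $G_\delta$ set of perturbations the solution is
global and $\sup_t\|u(t)\|_{L^\infty}=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Existence on $[-n,n]$ is an open condition. The global solutions are dense
by Lemmas~\ref{l:chart} and \ref{l:miss}.

2. By Lemma~\ref{l:zeros}, $F^0$ has no zeros on $\cX_0$. By
Lemma~\ref{l:comp}, $F/\varkappa$ and $\theta/\varkappa$ stay within $C\eps$ of
a compact family of trigonometric polynomials without zeros. So their inverses
are bounded in $W^s$, and (\ref{main}) gives the estimate.

3. Density follows from Lemmas~\ref{l:hit} and \ref{l:blow}. The condition that
$\|u(t)\|_{L^\infty}>n$ at some time of existence is open, and it holds for
all data that blow up. Intersect these open dense sets with the set of part 1
and apply Baire's theorem.
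\end{proof}

\begin{example}
Let the unstable modes be $2\pi/L_x$ and $2\pi i/L_y$ only, as in \cite{CGS}.
The circles have centres $\pm1$. If
\[
\sqrt{1-\pi^2/L_x^2}+\sqrt{1-\pi^2/L_y^2}<1,
\]
no small perturbation blows up. If the opposite strict inequality holds,
blow-up is dense. In the case of equality, only part 1 of
Theorem~\ref{t:blow} applies.
\end{example}

\begin{remark}
Take $L_y<\pi$, $L_x\notin\pi\ZZ$, and data independent of $y$. The periods are
then generic, the unstable wave vectors are collinear, and (\ref{DS}) is the
focusing NLS equation up to a phase factor linear in $t$. Thus
Theorems~\ref{t:main}, \ref{t:lead} and part 2 of Theorem~\ref{t:blow} also
give error estimates for the periodic NLS problem studied in \cite{GS1,GS2}.
\end{remark}

\end{document}
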